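\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xs}{X_\star}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\fro}[1]{\|#1\|_{\mathrm F}}
\newcommand{\size}[1]{\|#1\|_{\mathcal M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Stationary points of low-rank factorizations attain\\ the optimal tradeoff between rank and accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guarantees for the factorized approach to matrix optimization usually require a well-conditioned objective, a special constraint set, or a rank of order $\sqrt k$, where $k$ is the number of measurements or constraints. We prove a guarantee that needs none of these. For any Lipschitz convex loss and any rank $r$, we give an explicit smoothing and weight decay under which every second-order stationary point competes with all matrices of unit trace, of any rank, up to an error $O(\sqrt{\log(2+k/r^2)}/r)$. If each measurement is judged on its own scale, the error is $O(\sqrt{\log(2+k/r^2)/r})$. For $r\lesssim\sqrt k$, both rates are optimal even for the global minimum over rank-$r$ matrices. For positive semidefinite equations, a second construction matches the worst case of the global minimum with the exact constant, at every rank. We apply these results to semidefinite programs, matrix sensing, matrix completion, and Johnson--Lindenstrauss embeddings of optimal dimension.
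\end{abstract}

\section{Introduction}

We study the convex problem
\begin{equation}\label{eqn:problem}
\min_{X\succeq0}\f(X),\qquad \f(X)=\varphi\big(\inner{L_1}{X},\dots,\inner{L_k}{X}\big),
\end{equation}
where $L_1,\dots,L_k$ are symmetric $n\times n$ matrices and $\varphi$ is convex. This form covers semidefinite programs (SDPs), matrix sensing, matrix completion, and Euclidean embedding. When $n$ is large, it is standard to substitute $X=UU^\top$ with $U\in\R^{n\times r}$ and run a local method on $U$ \cite{BM}. Such a method can be expected to find a second-order stationary point (SOSP), so we need to know how good an arbitrary SOSP is.

Most known answers are of two kinds. The first assumes restricted strong convexity and smoothness, with condition number $\kappa$. Ha, Liu and Barber \cite{HLB} showed that SOSPs are fixed points of projected gradient descent, and deduced that they compete with all matrices of rank below $r/\kappa^2$. Sharp thresholds are now known under such assumptions \cite{Zhang,MZ}. The second kind needs no conditioning, but takes $r\gtrsim\sqrt k$ and a generic or randomly perturbed cost \cite{BVB,BBJN,CM}. At that rank an exact solution is known to exist \cite{Barvinok,Pataki}.

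Neither kind applies to an arbitrary instance with, say, a million constraints and fifty columns. There even the best rank-$r$ matrix may be inexact. The natural question is how the error of a SOSP compares with the error that the rank constraint itself forces.

\subsection{Comparing stationary points with global minima}

We show that, in the worst case, the two errors have the same order.
\begin{quote}
After the loss is smoothed and a weight decay is added, every SOSP of rank $r\lesssim\sqrt k$, on every instance, achieves the best accuracy that rank-$r$ matrices can guarantee, up to a universal constant.
\end{quote}
This is proved in Section~\ref{sec:main}, and it holds for approximate SOSPs as well. The rest of the paper develops the result as follows.
\begin{itemize}
\item Section~\ref{sec:opt} gives the matching lower bounds. It also shows that, for positive semidefinite equations and averaged losses, the universal constant can be replaced by $1$.
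\item Section~\ref{sec:appl} gives applications. For example, every SOSP of rank $C\eta^{-1}\sqrt{\log(2+\eta^2k)}$ solves a normalized SDP to accuracy $\eta$. The sharp Johnson--Lindenstrauss dimension, conjectured in \cite{LN} and recently established in \cite{Jain}, is also attained at every SOSP.
\end{itemize}

\subsection{Notation}

We write $\norm{\cdot}$, $\fro{\cdot}$ and $\norm{\cdot}_*$ for the spectral, Frobenius and nuclear norms, and $\cL(X)=(\inner{L_i}{X})_{i\le k}$. Second derivatives are written as bilinear forms. A Gaussian matrix has independent $\mathcal N(0,1)$ entries. Logarithms are natural. The letters $c,C$ denote positive universal constants that may change from line to line.

\section{Main result}\label{sec:main}

Unless stated otherwise, $\varphi:\R^k\to\R$ is convex and $1$-Lipschitz for $\norm{\cdot}_\infty$. It need not be differentiable. To fix the scale of the problem, choose symmetric matrices $M_i$ with
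\[-M_i\preceq L_i\preceq M_i,\qquad\text{and put}\qquad \size X=\max_i\inner{M_i}{X}\quad\text{for }X\succeq0.\]
We treat two settings together.
\begin{itemize}
\item[(C)] \emph{Common scale.} All $M_i$ equal one matrix $M$, and we set $\nu=1/r$. The main example is $\norm{L_i}\le1$ and $M=I$, where $\size X=\tr X$.
\item[(I)] \emph{Individual scales.} The $M_i$ are arbitrary, and we set $\nu=1$. The main example is $M_i=L_i\succeq0$, which leads to bounds on relative errors.
\end{itemize}
The accuracy at rank $r$ will be
\begin{equation}\label{eqn:eps}
\eps=\sqrt{\nu\Lambda/r},\qquad\text{where }\Lambda=\max\{2,\log(k/r^2)\}.
\end{equation}
Thus $\eps=\sqrt\Lambda/r$ in setting (C), and $\eps=\sqrt{\Lambda/r}$ in setting (I).

\subsection{Preliminaries: the factorized objective}

The lemmas of this subsection are elementary and are proved in Appendix~\ref{app:proofs}.

\subsubsection{Smoothing the loss}

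For $y\in\R^k$, define a smooth substitute for $\norm y_\infty$ by
\begin{equation}\label{eqn:Omega}
\Omega(y)=\min_{\theta>\norm y_\infty}\bigg\{\theta+\frac{\eps}{2k(\Lambda-1)}\sum_{i=1}^k\sum_{\sigma=\pm1}\Big(\frac{\eps}{\theta-\sigma y_i}\Big)^{\Lambda-1}\bigg\}.
\end{equation}

\begin{lemma}\label{lem:Omega}
The function $\Omega$ is smooth and convex, with $\norm y_\infty\le\Omega(y)\le\norm y_\infty+2\eps$ and $\inner{\nabla\Omega(y)}{y}\ge\norm y_\infty-\eps$. For each $y$ there is a probability vector $p\in\R^k$ such that
\[\nabla^2\Omega(y)\preceq\frac\Lambda\eps\diag\big(p_i(2kp_i)^{1/\Lambda}\big).\]
\end{lemma}

The smoothed loss is
\begin{equation}\label{eqn:smoothed}
\widetilde\f(X)=\min_{z\in\R^k}\big\{\varphi(z)+2\Omega(\cL(X)-z)\big\}.
\end{equation}
Since $\varphi$ is $1$-Lipschitz, the minimum is attained and $\f\le\widetilde\f\le\f+4\eps$.

\subsubsection{Weight decay}

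Let $J=\lceil\log(2k)/\Lambda\rceil$ and $\delta=32^{-J}$. Split the columns of $U$ into blocks $U_1,\dots,U_J$. Block $\ell\ge2$ has $\lfloor r/(2\ell^2)\rfloor$ columns, possibly none, and block $1$ has the rest. We measure each block with a smooth version of $\size\cdot$:
\[
N(X)=\begin{cases}\delta+\inner MX&\text{in setting (C), where we put }q=1,\\[2pt]
\big(\delta^q+\sum_i\inner{M_i}{X}^q\big)^{1/q}&\text{in setting (I), where }q=2+\lceil\log k\rceil.\end{cases}
\]

\begin{lemma}\label{lem:N}
Let $X,X'\succeq0$ and $B=\nabla N(X)$.
\begin{enumerate}
\item[(a)] $\size X\le N(X)\le e\max\{\delta,\size X\}$.
\item[(b)] $B\succeq0$, $\inner B{X'}\le N(X')$, and $\inner BX\ge N(X)-\delta$.
\item[(c)] If a random symmetric matrix $Y$ satisfies $\E\inner{M_i}{Y}^2\le v\inner{M_i}{X}$ for all $i$, where $v\ge0$, then $\E\,\nabla^2N(X)(Y,Y)\le eqv$.
\end{enumerate}
\end{lemma}

Later blocks receive slightly larger weights $c_\ell=2-1/\ell$. The factorized objective is
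\begin{equation}\label{eqn:g}
\g(U)=\widetilde\f(UU^\top)+\frac\lambda2T(U)^2,\qquad T(U)=1+\sum_{\ell=1}^Jc_\ell N(U_\ell U_\ell^\top),
\end{equation}
where $\lambda=C_0\eps$ for a universal constant $C_0\ge2$. When $M=I$, $T(U)$ is a constant plus $\sum_\ell c_\ell\fro{U_\ell}^2$. We need the following facts about the parameters.

\begin{lemma}\label{lem:param}
We have $\eps\ge1/r$ and $J\le3+\log r$. Moreover, $qJ^4/r\to0$ as $\eps\to0$, uniformly in $k$ and $r$.
\end{lemma}

\subsubsection{Stationary points}

Let $\bar M=\frac1k\sum_iM_i$ and $\norm\Delta_{\bar M}=\fro{\bar M^{1/2}\Delta}$. Given $U$, let $z$ be a minimizer in \eqref{eqn:smoothed} at $X=UU^\top$, and let $\g_z$ be the smooth function obtained from $\g$ by holding $z$ fixed. We call $U$ a \emph{$\xi$-SOSP} of $\g$ if, for all $\Delta\in\R^{n\times r}$,
\begin{equation}\label{eqn:sosp}
|\inner{\nabla\g_z(U)}{\Delta}|\le\xi\norm\Delta_{\bar M}\quad\text{and}\quad\nabla^2\g_z(U)(\Delta,\Delta)\ge-\xi\norm\Delta_{\bar M}^2.
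\end{equation}
A SOSP is a $0$-SOSP. Since $\g\le\g_z$ with equality at $U$, every local minimum of $\g$ is a SOSP. So is every point where $\g$ is twice differentiable with $\nabla\g=0$ and $\nabla^2\g\succeq0$.

A SOSP always exists. Indeed, $\g$ is continuous and depends on $U$ only through $\bar M^{1/2}U$. It also satisfies $\g\ge\f(0)-T+\lambda T^2/2$ with $T(U)\ge\size{UU^\top}\ge\norm U_{\bar M}^2$, so it attains its minimum.

\subsection{Accuracy of every SOSP}

\begin{theorem}\label{thm:main}
There are universal constants $C_0,C$ such that the following holds in both settings, for all $n,k,r\ge1$. Every $r^{-5}$-SOSP $U$ of $\g$ satisfies
\[\f(UU^\top)+\eps\size{UU^\top}^2\le\f(\Xs)+C\eps\big(1+\size\Xs^2\big)\qquad\text{for all }\Xs\succeq0.\]
\end{theorem}

In particular, $\f(UU^\top)\le\min\{\f(\Xs):\Xs\succeq0,\ \size\Xs\le1\}+2C\eps$. The matrix $\Xs$ may have any rank, and $\g$ does not depend on it. After rescaling, matrices of size $\rho$ are matched to accuracy $O(\eps\rho)$.

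The tolerance $r^{-5}$ is large enough to be reached by a descent method.

\begin{proposition}\label{prop:descent}
Starting from $U=0$, one reaches an $r^{-5}$-SOSP in a number of steps polynomial in $k$ and $r$. Each step computes $z$ and then moves along a direction that violates \eqref{eqn:sosp}.
\end{proposition}

\noindent The proof is in Appendix~\ref{app:proofs}.

\subsubsection{Smooth losses without regularization}

One ingredient of Theorem~\ref{thm:main} already gives a result for the unmodified factorization. It rests on two observations.

First, if $-M\preceq L\preceq M$, then $L=M^{1/2}KM^{1/2}$ with $\norm K\le1$. Hence, for all matrices $V,W$ with $n$ rows,
\begin{equation}\label{eqn:variance}
\fro{W^\top LV}^2\le\norm{V^\top MV}\,\inner M{WW^\top}\le\inner M{VV^\top}\inner M{WW^\top}.
\end{equation}

Second, suppose that $U_0$ has $D\ge1$ columns, $d=\lceil D/2\rceil$, and $B\succeq0$. Let the columns of $P\in\R^{D\times d}$ be orthonormal eigenvectors for the $d$ smallest eigenvalues of $U_0^\top BU_0$. We call $V=U_0P$ the \emph{lower half} of $U_0$ for $B$. Since $D-d+1\ge d$,
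\begin{equation}\label{eqn:half}
\norm{V^\top BV}\le\inner B{U_0U_0^\top}/d,\qquad VV^\top\preceq U_0U_0^\top.
\end{equation}

\begin{proposition}\label{prop:smooth}
Let $\norm{L_i}\le1$, and let $\varphi$ be convex and twice differentiable, not necessarily Lipschitz. Suppose that at each point $\nabla^2\varphi$ is dominated by a diagonal matrix of trace at most $\beta$. Then every SOSP of $U\mapsto\f(UU^\top)$ satisfies
\[\f(UU^\top)\le\f(\Xs)+8\beta\,\tr(UU^\top)\tr(\Xs)/r^2\qquad\text{for all }\Xs\succeq0.\]
\end{proposition}

\begin{proof}
Write $X=UU^\top$, $S=\nabla\f(X)$ and $\Xs=ZZ^\top$. Let $V=UP$ be the lower half of $U$ for $I$. Average the Hessian over directions $\Delta=ZEP^\top$ with $E$ Gaussian. By \eqref{eqn:variance} and \eqref{eqn:half},
\[0\le2d\inner S\Xs+4\beta\max_i\fro{Z^\top L_iV}^2\le2d\inner S\Xs+4\beta\tr(X)\tr(\Xs)/d.\]
The claim follows from $SU=0$, $d\ge r/2$, and convexity of $\f$.
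\end{proof}

This covers the quadratically penalized SDPs of \cite{BBJN}, with an arbitrary linear cost. Under the same hypotheses, testing only the last singular direction, as in \cite{HLB}, gives $1/r$ in place of $1/r^2$.

\subsection{Proof of Theorem~\ref{thm:main}}

The idea is that the increasing weights force the last block of $U$ to be small. Otherwise we could lower $\g$ by moving mass into a cheaper block. Such moves have about $r^2$ degrees of freedom, which is enough to hold fixed the measurements along which $\Omega$ is most curved. Once the last block is small, it can be moved toward $\Xs$ at little cost in curvature.

Fix a $\xi$-SOSP $U$ with $\xi=r^{-5}$, the corresponding $z$, and $\Xs=ZZ^\top$. Put $X=UU^\top$, $T=T(U)$, and
\[X_\ell=U_\ell U_\ell^\top,\qquad t_\ell=N(X_\ell),\qquad B_\ell=\nabla N(X_\ell),\qquad t_\star=N(\Xs).\]
Note that $T\ge\max\{1,t_\ell,\size X\}$. Let $y=\cL(X)-z$, let $p$ be the vector given by Lemma~\ref{lem:Omega} at $y$, and set
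\[w=2\nabla\Omega(y),\qquad S=\sum_iw_iL_i,\qquad S_\ell=S+\lambda Tc_\ell B_\ell.\]
Optimality of $z$ gives $w\in\partial\varphi(z)$, so $\norm w_1\le1$. By Lemma~\ref{lem:Omega} and the Lipschitz property of $\varphi$,
\begin{equation}\label{eqn:gap}
\f(\Xs)\ge\varphi(z)+\inner wy+\inner S{\Xs-X}\ge\f(X)-2\eps+\inner S{\Xs-X}.
\end{equation}
It remains to bound $\inner S\Xs$ from below and $\inner SX$ from above.

The gradient of $\g_z$ in block $\ell$ is $2S_\ell U_\ell$. Taking the direction $U_\ell K$ in that block, \eqref{eqn:sosp} gives
\begin{equation}\label{eqn:first}
2|\inner{S_\ell}{U_\ell KU_\ell^\top}|\le\xi T\norm K\qquad\text{for every square matrix }K\text{ of matching size}.
\end{equation}
For $\Delta=(\Delta_1,\dots,\Delta_J)$, put $Y_\ell=U_\ell\Delta_\ell^\top+\Delta_\ell U_\ell^\top$ and $Y=\sum_\ell Y_\ell$. Then $\nabla^2\g_z(U)(\Delta,\Delta)=Q_1+Q_2+Q_3$, where
\begin{align*}
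Q_1&=2\sum_\ell\inner{S_\ell}{\Delta_\ell\Delta_\ell^\top},\qquad Q_2=2\nabla^2\Omega(y)\big(\cL(Y),\cL(Y)\big),\\
Q_3&=\lambda T\sum_\ell c_\ell\nabla^2N(X_\ell)(Y_\ell,Y_\ell)+\lambda\Big(\sum_\ell c_\ell\inner{B_\ell}{Y_\ell}\Big)^2.
\end{align*}

In the next two steps we assume $\eps\le c_0$, for a small universal constant $c_0$. The constants $C$ in these steps depend on neither $c_0$ nor $C_0$. By Lemma~\ref{lem:param} we may assume $8qJ^4\le r$. Block $\ell$ then has at least $r/(4\ell^2)$ columns. So its lower half $V$, taken for any one of the matrices $B_j$, has $d\ge r/(8\ell^2)\ge q$ columns. Moreover,
\begin{equation}\label{eqn:V}
\norm{V^\top B_jV}\le\frac{t_\ell}d,\qquad\fro{W^\top L_iV}^2\le\frac{\nu r}d\,t_\ell\,N(WW^\top)\quad\text{for all }i\text{ and }W.
\end{equation}
The first bound is \eqref{eqn:half} with Lemma~\ref{lem:N}(b). The second follows from \eqref{eqn:variance}: in setting (C) we have $B_j=M$ and $\nu r=1$, and in setting (I) we have $\nu r/d\ge1$.

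\subsubsection{Step 1: the blocks decay geometrically}

We prove by induction that
\begin{equation}\label{eqn:decay}
t_\ell\le8^{1-\ell}T\qquad\text{for }\ell=1,\dots,J.
\end{equation}
This holds for $\ell=1$. Suppose it holds for some $\ell<J$, and write $t=t_\ell$, $t'=t_{\ell+1}$ and $W=U_{\ell+1}$. Let $V=U_\ell P$ be the lower half of $U_\ell$ for $B_{\ell+1}$, with $d$ columns. Define
\[s=\Big(\frac d{20\ell}\Big)^2,\qquad\mathcal I=\{i:p_i>1/s\},\]
so that $|\mathcal I|\le s$. Let $E$ be a Gaussian matrix of the same shape as $W^\top V$. Let $F$ be its orthogonal projection onto the span of $\{W^\top L_iV:i\in\mathcal I\}$, so that $\E\fro F^2\le s$. We use the direction
\[\Delta_\ell=WEP^\top,\qquad\Delta_{\ell+1}=-VF^\top,\]
with all other blocks zero. For every symmetric $L$,
\begin{equation}\label{eqn:Y}
\inner L{Y_\ell}=2\inner{W^\top LV}E,\qquad\inner L{Y_{\ell+1}}=-2\inner{W^\top LV}F.
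\end{equation}

\paragraph{The term $Q_1$.}
We have $\E\,\Delta_\ell\Delta_\ell^\top=dX_{\ell+1}$ and $S_{\ell+1}-S_\ell=\lambda T(c_{\ell+1}B_{\ell+1}-c_\ell B_\ell)$. Apply \eqref{eqn:first} to block $\ell+1$, then Lemma~\ref{lem:N}(b), and then $2(c_{\ell+1}-c_\ell)\ge1/\ell^2$:
\begin{align*}
2d\inner{S_\ell}{X_{\ell+1}}&\le d\xi T+2d\lambda T\big(c_\ell t'-c_{\ell+1}(t'-\delta)\big)\\
&\le d\xi T-d\lambda Tt'/\ell^2+4d\lambda T\delta.
\end{align*}
For the other block, \eqref{eqn:first} applied to block $\ell$, together with $B_\ell\succeq0$ and \eqref{eqn:V}, gives
\[2\,\E\inner{S_{\ell+1}}{VF^\top FV^\top}\le s\xi T+4\lambda Tst/d.\]

\paragraph{The term $Q_2$.}
By \eqref{eqn:Y}, $\inner{L_i}Y=2\inner{W^\top L_iV}{E-F}$, which vanishes for $i\in\mathcal I$. For $i\notin\mathcal I$, \eqref{eqn:V} bounds its second moment by $4(\nu r/d)tt'$. For these $i$ we also have
\[(2kp_i)^{1/\Lambda}\le(2k/r^2)^{1/\Lambda}(r^2/s)^{1/\Lambda}\le4r/\sqrt s,\]
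by the definition of $\Lambda$ and because $s\le r^2$. Now use Lemma~\ref{lem:Omega}, the identity $\nu\Lambda/\eps=\eps r$, and $r/d\le8\ell^2$:
\[\E Q_2\le\frac{32\,\eps r^3tt'}{d\sqrt s}\le C\ell^7\eps d\,tt'.\]

\paragraph{The term $Q_3$.}
By \eqref{eqn:Y} and \eqref{eqn:variance}, for every $B\succeq0$ both $\E\inner B{Y_\ell}^2$ and $\E\inner B{Y_{\ell+1}}^2$ are at most $4\inner B{X_\ell}\inner B{X_{\ell+1}}$. Taking $B=M_i$ shows that Lemma~\ref{lem:N}(c) applies, with $v=4t'$ in block $\ell$ and $v=4t$ in block $\ell+1$. Taking $B=B_\ell$ and $B=B_{\ell+1}$ bounds the squared term. Hence
\[\E Q_3\le8eq\lambda T(t+t')+64\lambda tt'\le Cq\lambda T(t+t').\]

\paragraph{Combining the terms.}
We have $\E\norm\Delta_{\bar M}^2\le(d+s)T$, so \eqref{eqn:sosp} gives $\E(Q_1+Q_2+Q_3)\ge-\xi(d+s)T$. Insert the bounds above and divide by $d\lambda T/\ell^2$. Since $d+s\le2dr$ and $\lambda=C_0\eps\ge C_0/r$, we obtain
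\begin{equation}\label{eqn:recursion}
t'\le\frac t{100}+\frac{C\ell^9}{C_0}\,\frac tT\,t'+\frac{Cq\ell^4}r(t+t')+4\ell^2\delta+\frac{4\ell^2}{C_0r^3}.
\end{equation}
The induction hypothesis gives $\ell^9t/T\le C$. Also $\ell^28^\ell\le Ce^{3\ell}\le Cr^3$, because $\ell\le2+\log r$. We can therefore fix a universal $C_0$ for which the second term of \eqref{eqn:recursion} is at most $t'/4$ and the last is at most $8^{-\ell}/8$. By Lemma~\ref{lem:param}, we can fix $c_0$ so that the third term is at most $(t+t')/100$. The fourth is at most $8^{-\ell}/8$, because $\delta\le32^{-\ell-1}$. Thus $t'/2\le t/50+8^{-\ell}/4$, and
\[t'\le\Big(\frac8{25}+\frac12\Big)8^{-\ell}T\le8^{-\ell}T.\]
This proves \eqref{eqn:decay}.

\subsubsection{Step 2: moving the last block toward $\Xs$}

Let $V=U_JP$ be the lower half of $U_J$ for $B_J$, with $d$ columns. Take $\Delta_J=ZEP^\top$ with $E$ Gaussian, and set the other blocks to zero. Then $\E Q_1=2d\inner{S_J}\Xs$ and $\E\norm\Delta_{\bar M}^2\le dt_\star$.

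For every $i$ we have $(2kp_i)^{1/\Lambda}\le e^J$. So \eqref{eqn:V} and \eqref{eqn:decay} give
\[\E Q_2\le8\eps d\,(r/d)^2e^Jt_Jt_\star\le C\eps d\,J^4(e/8)^JTt_\star\le C\lambda dTt_\star.\]
As in Step 1, and using $q\le d$,
\[\E Q_3\le8eq\lambda Tt_\star+16\lambda t_Jt_\star\le C\lambda dTt_\star.\]
Since $\xi\le\lambda$, condition \eqref{eqn:sosp} now yields $\inner{S_J}\Xs\ge-C\lambda Tt_\star$. Finally $\inner{B_J}\Xs\le t_\star$, so
\begin{equation}\label{eqn:dual}
\inner S\Xs\ge-C\lambda Tt_\star.
\end{equation}

\subsubsection{Step 3: conclusion}

If $\eps>c_0$, then \eqref{eqn:dual} holds with $C=1/c_0$, simply because $\inner S\Xs\ge-\norm w_1\size\Xs\ge-t_\star$. So \eqref{eqn:dual} holds in all cases. Next, \eqref{eqn:first} and Lemma~\ref{lem:N}(b) give
\begin{align*}
\inner SX&=\sum_\ell\inner{S_\ell}{X_\ell}-\lambda T\sum_\ell c_\ell\inner{B_\ell}{X_\ell}\\
&\le J\xi T/2-\lambda T(T-1-2J\delta)\le-\lambda T^2+4\lambda T,
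\end{align*}
where we used $J\xi\le3/r\le3\lambda$ and $2J\delta\le1$. Substituting both bounds into \eqref{eqn:gap},
\[\f(X)-\f(\Xs)\le2\eps-\lambda T^2+C\lambda T(1+t_\star)\le-\frac\lambda2T^2+C\eps(1+t_\star)^2.\]
Since $\lambda/2\ge\eps$, $T\ge\size X$ and $t_\star\le e(1+\size\Xs)$, the theorem follows.\qed

\subsection{Comparison to related work}

\paragraph{Landscapes at small rank.}
The closest landscape result is that of Mei, Misiakiewicz, Montanari and Oliveira \cite{MMMO}. They prove an $O(1/r)$ optimality gap for SDPs whose only constraints fix the diagonal, or the diagonal blocks. Averaging the Hessian over Gaussian directions built from $\Xs$ is their technique. McRae \cite{McRae} exploits positive semidefinite measurements in a related way for least squares. Theorem~\ref{thm:main} allows arbitrary measurements and losses, and controls the largest violation. For the standard factorization, exact optimality can fail both below $\sqrt{2k}$ \cite{WW} and above it \cite{OSV}.

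\paragraph{Existence of low-rank solutions.}
The Frank--Wolfe method gives error $O(\sqrt{\log k/r})$ in setting (C) \cite{Hazan}. To reach a given accuracy, Theorem~\ref{thm:main} needs at most the square root of that rank, up to a constant. In setting (I), random projection of a solution gives error $O(\sqrt{\log k/r})$ when $r\gtrsim\log k$ \cite{SYZ}. The sharper logarithm $\log(2+k/r^2)$ was obtained for bipartite inner products by Alon and Klartag \cite{AK}, and for Euclidean distances by Jain \cite{Jain}. Each of these results produces one good matrix, whereas Theorem~\ref{thm:main} applies to all SOSPs.

\paragraph{Borrowed tools.}
The function $\Omega$ is the regularized maximum of \cite{ALO}, with its exponent tuned as in Pesenti and Vladu's proof of Spencer's theorem \cite{PV}. Moving orthogonally to the most dangerous constraints is standard in discrepancy theory \cite{LM,PV}. Unequal weight decay has been used to order the columns of a factorization \cite{BLSG}. The new step here is the exchange between blocks that leads to \eqref{eqn:decay}.

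\section{Optimality guarantees}\label{sec:opt}

We now compare SOSPs with the global minimum under the rank constraint. The proofs of the two lower bounds are in Appendix~\ref{app:proofs}.

\subsection{The rates cannot be improved}

When $r(r+1)/2\ge k$, the measurements of any $\Xs\succeq0$ can be matched exactly at rank $r$ \cite{Barvinok,Pataki}. Once $r$ is a constant factor below this level, the error in Theorem~\ref{thm:main} is unavoidable.

\begin{theorem}\label{thm:lower}
Let $r\ge1$ and $k\ge Cr^2$. In each of the settings (C) and (I), there are matrices $L_i,M_i$ and $\Xs\succeq0$ with $\size\Xs=1$ such that $\f(X)=\norm{\cL(X-\Xs)}_\infty$ satisfies
\[\f(X)\ge\f(\Xs)+c\min\{1,\eps\}\qquad\text{for every }X\succeq0\text{ of rank at most }r.\]
\end{theorem}

The minimum with $1$ is necessary, since $X=0$ always has error at most $1$.

\subsection{Exact constants at every rank}

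In setting (I), Theorem~\ref{thm:main} is informative only when $r\gtrsim\log k$. For positive semidefinite equations we can treat every $r\ge1$ and lose no constant. Call $(L_1,\dots,L_k)$ a \emph{solvable system} if all $L_i\succeq0$ and some $\Xs\succeq0$ satisfies $\inner{L_i}\Xs=1$ for all $i$.

Let $h:[0,\infty)\to[0,\infty)$ be convex and $C^3$, with at most polynomial growth. Put $a=r/2$, let $\zeta\sim\chi_r^2/r$, and write $\bar h=\E h(\zeta)$. Define $\psi$ by $\psi(0)=0$ and
\begin{equation}\label{eqn:psi}
\psi'(y)=a\int_0^1\big(\bar h-h(uy)\big)u^{a-1}e^{a(1-u)y}\,du.
\end{equation}
This is the solution of Stein's equation for the gamma distribution \cite{Luk}. It depends only on $h$ and $r$.

\begin{theorem}\label{thm:exact}
\begin{enumerate}
\item[(a)] For every solvable system, every SOSP $U\in\R^{n\times r}$ of $\sum_i\psi(\inner{L_i}{UU^\top})$ satisfies
\[\frac1k\sum_ih(\inner{L_i}{UU^\top})\le\E h(\zeta).\]
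\item[(b)] Suppose also that $h(y)\to\infty$ as $y\to\infty$. For every $\eta>0$ there is a solvable system for which every $X\succeq0$ of rank at most $r$ satisfies
\[\frac1k\sum_ih(\inner{L_i}X)\ge\min_{b\ge0}\E h(b\zeta)-\eta.\]
\end{enumerate}
\end{theorem}

Apply (a) to $h(b\,\cdot)$ with the minimizing $b$, and output $bUU^\top$. The two bounds then coincide. In other words, the worst case over all SOSPs equals the worst case of the global minimum.

\begin{proof}[Proof of Theorem~\ref{thm:exact}(a)]
By \eqref{eqn:psi}, $\psi$ is $C^4$ on $[0,\infty)$ and
\[y^ae^{-ay}\psi'(y)=a\int_0^y(\bar h-h(u))u^{a-1}e^{-au}\,du=-a\int_y^\infty(\bar h-h(u))u^{a-1}e^{-au}\,du.\]
The last expression shows that $\psi'$ has polynomial growth. Differentiating gives
\begin{equation}\label{eqn:stein}
(y/a)\psi''(y)+(1-y)\psi'(y)=\bar h-h(y),
\end{equation}
so $\psi''$ has polynomial growth too.

We first show that $\psi$ is convex. Let $\mathcal Dv=(y/a)v''+(1+2/a-y)v'-2v$. Differentiating \eqref{eqn:stein} twice gives $\mathcal D\psi''=-h''\le0$. Define an entire function $\omega(y)=\sum_j\omega_jy^j$ by
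\[\omega_0=1,\qquad\omega_{j+1}=\frac{a(j+2)}{(j+1)(j+2+a)}\,\omega_j.\]
It satisfies $\mathcal D\omega=0$ and grows faster than any polynomial. For $\tau>0$, the function $v=\psi''+\tau\omega$ therefore attains its minimum on $[0,\infty)$. At a minimizer, either $v'=0$ and $v''\ge0$, or $y=0$ and $v'\ge0$. In both cases a negative minimum would give $\mathcal Dv>0$, a contradiction. Letting $\tau\to0$ proves $\psi''\ge0$.

Now put $y_i=\inner{L_i}{UU^\top}$ and $\Xs=ZZ^\top$. The first-order condition in direction $U$ gives $\sum_iy_i\psi'(y_i)=0$. Average the Hessian over $\Delta=ZE$ with $E$ Gaussian. By \eqref{eqn:variance} we have $\fro{Z^\top L_iU}^2\le y_i$, so
\[0\le2r\sum_i\psi'(y_i)+4\sum_iy_i\psi''(y_i)=2r\sum_i\big(\bar h-h(y_i)\big).\]
The equality uses the first-order condition and \eqref{eqn:stein}.
\end{proof}

\paragraph{Least squares.}
For $h(y)=(by-1)^2$ with $b=r/(r+2)$, we get $\psi=h/2$ up to an additive constant. Hence every SOSP of the plain objective $\frac1k\sum_i(\inner{L_i}{UU^\top}-1)^2$ has value at most $2/(r+2)$, and by (b) this constant is optimal. This quadratic case is close to the calculations of \cite{McRae}.

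\paragraph{Very small ranks.}
Take $h(y)=(2-y/\alpha)_+^4+(y-\beta+1)_+^4$, which is at least $1$ outside $(\alpha,\beta)$. We have $\mathbb P(\zeta\le x)\le(ex)^{r/2}$, $\E e^{r\zeta/4}=2^{r/2}$ and $x_+^4\le Ce^{rx/4}$. These give $\E h(\zeta)<1/k$ for $\alpha=ck^{-2/r}$ and $\beta=C(1+r^{-1}\log k)$. So every SOSP satisfies
\[ck^{-2/r}\le\inner{L_i}{UU^\top}\le C\Big(1+\frac{\log k}r\Big)\qquad\text{for all }i.\]
Thus the rank reduction bounds of So, Ye and Zhang \cite{SYZ} hold at every SOSP, even for $r=1$, without first solving the SDP.

\section{Applications}\label{sec:appl}

In this section, SOSP refers to the objective \eqref{eqn:g}. All statements also hold for $r^{-5}$-SOSPs, and $\eta\in(0,1)$ denotes a target accuracy.

\subsection{Semidefinite programs}

Consider any feasible SDP, normalized so that $\norm{L_i}\le1$ for $0\le i\le k$:
\[\mathrm{OPT}=\min\big\{\inner{L_0}X:\ \inner{L_i}X\le b_i\ (1\le i\le k),\ \tr X\le1,\ X\succeq0\big\}.\]
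For a target value $b_0$, apply Theorem~\ref{thm:main} with $M=I$ to
\[\f(X)=\max\Big\{0,\ \tr X-1,\ \max_{0\le i\le k}\big(\inner{L_i}X-b_i\big)\Big\}.\]
If $b_0\ge\mathrm{OPT}$ and
\[r\ge C\eta^{-1}\sqrt{\log(2+\eta^2k)},\]
then every SOSP has cost at most $b_0+\eta$ and violates each constraint by at most $\eta$. A SOSP that fails this test proves $b_0<\mathrm{OPT}$, so the target can be found by bisection. No constraint qualification or perturbation of the cost is needed. By Theorem~\ref{thm:lower}, the order of the rank is optimal for $k^{-1/2}\le\eta\le c$.

\subsection{Matrix sensing and matrix completion}

Let $\f(X)=\varphi(\inner{K_1}X,\dots,\inner{K_k}X)$ for rectangular $X\in\R^{m\times n}$. The factorization $X=AB^\top$ fits our framework through
\[U=\begin{pmatrix}A\\B\end{pmatrix},\qquad L_i=\frac12\begin{pmatrix}0&K_i\\K_i^\top&0\end{pmatrix},\qquad\inner{L_i}{UU^\top}=\inner{K_i}{AB^\top}.\]
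For matrix sensing with $\norm{K_i}\le1$, take $M=I/2$. The nuclear norm is the minimum of $(\fro A^2+\fro B^2)/2$ over factorizations, so every SOSP satisfies
\[\f(AB^\top)\le\min_{\norm\Xs_*\le1}\f(\Xs)+\frac{C\sqrt{\log(2+k/r^2)}}r.\]
This is a counterpart of the restricted optimality guarantee of \cite{HLB} in which no condition number appears.

For matrix completion, an observed entry $(i,j)$ has $K=e_ie_j^\top$, and we use the individual scale $(e_ie_i^\top+e_{m+j}e_{m+j}^\top)/2$. Suppose that $\Xs=A_\star B_\star^\top$, with any inner dimension and with all rows of norm at most $1$. For every pattern of $k$ observed entries, every SOSP then satisfies
\[\f(AB^\top)\le\f(\Xs)+C\sqrt{\log(2+k/r^2)/r}.\]
Taking $\f$ to be the largest entrywise error recovers the bipartite embedding theorem of \cite{AK}.

\subsection{Dimension reduction}

Given distinct points $x_1,\dots,x_m\in\R^n$, put $v_{ij}=(x_i-x_j)/\norm{x_i-x_j}_2$. Take $L_{ij}=M_{ij}=v_{ij}v_{ij}^\top$, $\varphi(y)=\max_{i<j}|y_{ij}-1|$ and $\Xs=I$. If $r\ge C\eta^{-2}\log(2+\eta^2m)$, then $\Lambda\le3\log(2+\eta^2m)$, and every SOSP satisfies
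\[(1-\eta)\norm{x_i-x_j}_2^2\le\norm{U^\top x_i-U^\top x_j}_2^2\le(1+\eta)\norm{x_i-x_j}_2^2\qquad\text{for all }i,j.\]
Since SOSPs exist, this gives another proof of Jain's theorem \cite{Jain}, which settled the conjecture of Larsen and Nelson \cite{LN}.

Tsikouras, Caramanis and Tzamos \cite{TCT} showed that the unsmoothed distortion has strict local minima with error bounded away from zero, already for $O(r^2)$ vectors. Some modification of the loss is therefore necessary in Theorem~\ref{thm:main}. They instead optimize over Gaussian distributions of matrices, and obtain error $O(\sqrt{\log m/r})$ from a specific initialization. Our result shows that one can optimize the matrix itself, from any starting point, and reach the sharp dimension.

The coordinates of the points need not be known. Suppose we are given only the distances $\rho_{ij}>0$ along the $k$ edges of an arbitrary graph. Take $L_{ij}=M_{ij}=(e_i-e_j)(e_i-e_j)^\top/\rho_{ij}^2$, and let $\Xs$ be the unknown Gram matrix. The rows of every SOSP then reproduce all the given distances with relative error $O(\sqrt{\log(2+k/r^2)/r})$.

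\section{Discussion}

We have shown that, for a suitable factorized objective, stopping at a second-order stationary point costs only a constant factor beyond the worst-case cost of the rank constraint. This holds for every Lipschitz convex loss of linear measurements. For positive semidefinite equations with an averaged loss, the factor is $1$.

The comparison is between worst cases. On a particular instance, such as one with an exact low-rank solution, the global minimum may be much better than a SOSP. We have not optimized the constants in Theorem~\ref{thm:main} or the polynomial in Proposition~\ref{prop:descent}. It remains open whether equal column weights can achieve the term $\log(2+k/r^2)$ when $r$ is close to $\sqrt k$. It would also be useful to find the optimal rates for matrix-valued measurements with errors in spectral norm.

\appendix
\section{Additional proofs}\label{app:proofs}

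\begin{proof}[Proof of Lemma~\ref{lem:Omega}]
Let $H(y,\theta)$ be the expression minimized in \eqref{eqn:Omega}. It is jointly convex, has $\partial_\theta^2H>0$, and tends to infinity at both ends of the range of $\theta$. So the minimizer is a smooth function of $y$, and $\Omega$ is smooth and convex. Clearly $\Omega(y)\ge\norm y_\infty$. The choice $\theta=\norm y_\infty+\eps$ gives the upper bound.

At the minimizer, put
\[p_{i,\sigma}=\frac1{2k}\Big(\frac\eps{\theta-\sigma y_i}\Big)^\Lambda,\qquad p_i=p_{i,1}+p_{i,-1}.\]
The equation $\partial_\theta H=0$ says that $\sum_ip_i=1$, and we have $\partial_i\Omega=p_{i,1}-p_{i,-1}$. By Jensen's inequality,
\[\theta-\inner{\nabla\Omega(y)}y=\sum_{i,\sigma}p_{i,\sigma}(\theta-\sigma y_i)=\frac\eps{2k}\sum_{i,\sigma}(2kp_{i,\sigma})^{1-1/\Lambda}\le\eps.\]
Finally, $\Omega\le H(\cdot,\theta)$ with equality at $y$, so $\nabla^2\Omega(y)\preceq\nabla_y^2H(y,\theta)$. This last matrix is diagonal, with entries $(\Lambda/\eps)\sum_\sigma p_{i,\sigma}(2kp_{i,\sigma})^{1/\Lambda}\le(\Lambda/\eps)p_i(2kp_i)^{1/\Lambda}$.
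\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:N}]
In setting (C), $N$ is affine and the claims are immediate. In setting (I), part (a) follows from $(k+1)^{1/q}\le e$. Put $a_i=\inner{M_i}X/N(X)$, so that $\sum_ia_i^q\le1$ and $B=\sum_ia_i^{q-1}M_i$. H\"older's inequality gives $\inner B{X'}\le N(X')$, and also $\sum_ia_i^{q-1}\le k^{1/q}\le e$. Moreover, $\inner BX=N(X)-\delta^q/N(X)^{q-1}\ge N(X)-\delta$. This proves (b). For (c), take expectations in
\[\nabla^2N(X)(Y,Y)\le\frac{q-1}{N(X)}\sum_ia_i^{q-2}\inner{M_i}Y^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:param}]
The bound $\eps\ge1/r$ is clear, so $\eps\to0$ forces $r\to\infty$. From $\log k\le\Lambda+2\log r$ we get $J\le3+2(\log r)/\Lambda\le3+\log r$. This settles setting (C), where $q=1$. In setting (I), $q\le3J\Lambda$, and so
\[qJ^4\le3\Lambda J^5\le C(\Lambda+\log^5r)=C(\eps^2r+\log^5r).\qedhere\]
\end{proof}

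\begin{proof}[Proof of Proposition~\ref{prop:descent}]
Measure lengths by $\norm\cdot_{\bar M}$. We have $\g\ge\f(0)-T+\lambda T^2/2$ and $\g(0)\le\f(0)+C\eps$. Hence $\g(0)-\min\g\le C(r+\eps)$, and $\norm U_{\bar M}^2\le T\le Cr$ on the set $\{\g\le\g(0)\}$.

Next we bound derivatives. In the proof of Lemma~\ref{lem:Omega}, all $p_{i,\sigma}$ are at most $1$ and one of them is at least $1/(2k)$. So $\theta-\sigma y_i\ge\eps/(2k)$ and $\partial_\theta^2H\ge1/(k\eps)$ at the minimizer. By implicit differentiation, the first three derivatives of $\Omega$ are bounded by a polynomial in $k$ and $r$. The same holds for $N$ as a function of the numbers $\inner{M_i}X$, because $N\ge\delta\ge cr^{-4}$. The bilinear forms defined by $L_i$ and $M_i$ have norm at most $k$.

By the chain rule, the first three derivatives of $\g_z$ are therefore bounded by a polynomial $K=K(k,r)\ge1$ within distance $1$ of $\{\g\le\g(0)\}$, uniformly in $z$. Suppose that \eqref{eqn:sosp} fails in some direction, with $\xi=r^{-5}$. By Taylor's theorem, a step of length $\xi/K$ along that direction, with a suitable sign, lowers $\g_z$ by at least $\xi^3/(3K^2)$. It lowers $\g$ by at least as much. So there are at most $C(r+\eps)K^2r^{15}$ steps.
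\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use the $\epsilon$-net theorem for half-spaces \cite{BEHW}. It states that, for any probability measure on $\R^D$ and any $\pi\in(0,1/2)$, some set of at most $CD\pi^{-1}\log(1/\pi)$ points of the support meets every half-space of measure at least $\pi$.

Take $n=2r$ and $1\le u\le\sqrt{r/\nu}$. In each setting we construct $\Xs$ and a random measurement $L$ such that, for every $X\succeq0$ of rank at most $r$,
\begin{equation}\label{eqn:tail}
\mathbb P\Big(|\inner L{\Xs-X}|\ge\frac u{16}\sqrt{\nu/r}\Big)\ge e^{-Cu^2}.
\end{equation}
This event is a union of two half-spaces in dimension $r(2r+1)$, and one of them carries half of its probability. So for some universal $C_1\ge2$, there is a set of at most $r^2e^{C_1u^2}$ measurements that meets the event for every $X$. If $k\ge e^{C_1}r^2$, we may take $u=\min\{\sqrt{\Lambda/C_1},\sqrt{r/\nu}\}$ and repeat measurements to reach exactly $k$. This gives the theorem.

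To prove \eqref{eqn:tail}, let $\Pi$ be the orthogonal projection onto an $r$-dimensional subspace of $\ker X$.

\emph{Setting (C).} Take $M=I$, $\Xs=I/n$ and $L=\Gamma/\norm\Gamma$, where $\Gamma$ is the symmetric part of a Gaussian matrix. Recall that $\E\norm\Gamma\le2\sqrt n$. Write $\Gamma=\gamma\Pi/\sqrt r+\Gamma'$, where $\Gamma'$ is the component orthogonal to $\Pi$ and $\gamma\sim\mathcal N(0,1)$ is independent of it. Jensen's inequality gives $\E\norm{\Gamma'}\le2\sqrt n$. By Markov's inequality and symmetry, with probability at least $1/4$ we have both $\norm{\Gamma'}\le4\sqrt n$ and $\inner{\Gamma'}{\Xs-X}\ge0$. Independently, $u\le\gamma\le2u$ with probability at least $e^{-Cu^2}$. On these events $\inner\Gamma{\Xs-X}\ge u/(2\sqrt r)$, and $\norm\Gamma\le8\sqrt r$ because $u\le r$. This proves \eqref{eqn:tail}.

\emph{Setting (I).} Take $\Xs=I$ and $L=xx^\top/\norm x_2^2$, where $x$ is a standard Gaussian vector, and let each measurement be its own scale matrix. Put $\tau=u/\sqrt r\le1$, $R=\norm{\Pi x}_2^2$ and $R'=\norm{x-\Pi x}_2^2$. Then $\inner L\Xs=1$ and
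\[\inner LX=\frac{x^\top Xx}{R+R'},\]
where $R\sim\chi_r^2$ is independent of the pair $(x^\top Xx,R')$. Condition on this pair, and suppose that $R'\le2r$, which has probability at least $1/2$.

Any value $R\le r$ and any value $R\ge(1+\tau)r$ give denominators whose ratio is at least $1+\tau/3>(1+\tau/8)/(1-\tau/8)$. Hence $|\inner LX-1|\ge\tau/8$ throughout at least one of these two ranges of $R$. The first range has probability at least $1/2$. The second has probability at least $e^{-Cu^2}$, because by Stirling's formula the $\chi_r^2$ density at $r+v\sqrt r$ is at least $cr^{-1/2}e^{-v^2/4}$ for $0\le v\le2\sqrt r$. This proves \eqref{eqn:tail}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(b)]
Let $x$ be uniform on the unit sphere of $\R^n$, with $n>r$, and put $\zeta_n=(n/r)\sum_{j\le r}x_j^2$. Let $X\succeq0$ have rank at most $r$. Use rotation invariance to diagonalize $X$, and average over permutations of its top $r$ eigenvalues. Convexity of $h$ gives
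\[\E h(x^\top Xx)\ge\E h(b\zeta_n),\qquad b=\tr(X)/n.\]
As $n\to\infty$, $\zeta_n$ converges in distribution to $\zeta$, which is almost surely positive. Recall that $h\ge0$ and $h(y)\to\infty$. Fatou's lemma, applied along subsequences on which $b$ converges in $[0,\infty]$, yields
\[\liminf_{n\to\infty}\ \inf_{b\ge0}\E h(b\zeta_n)\ge\min_{b\ge0}\E h(b\zeta).\]
Fix $n$ for which the infimum on the left is at least the right side minus $\eta/2$.

Now take uniform measures $\mu_j$ on finite subsets of the sphere that converge weakly to the law of $x$. Each gives a solvable system, with $L=xx^\top$ and $\Xs=I$. Let $X_j\succeq0$ be any matrices of rank at most $r$. Along a subsequence, either $X_j$ converges to some $X$ of rank at most $r$, or $\tr X_j\to\infty$ and $X_j/\tr X_j$ converges to a nonzero matrix. In the first case $\int h(x^\top X_jx)\,d\mu_j\to\E h(x^\top Xx)$, and in the second these integrals tend to infinity. So the claimed bound holds for all $X$ of rank at most $r$ once $j$ is large.
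\end{proof}

\end{document}
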